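\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{{\rm BR}}
\allowdisplaybreaks

\title{Lepton pairs from the $\omega$ meson in di-pion $\tau$ lepton decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existing prediction for the $\tau^-\to\nu_\tau\pi^-\pi^0\ell^+\ell^-$ ($\ell=e,\mu$) decays misses the largest structure-dependent contributions. These are the $\omega(782)$ poles in the $\pi^0\ell^+\ell^-$ and $\ell^+\ell^-$ invariant masses, whose strengths are fixed by data. We obtain the form factors and the angular distribution of the dominant pole in closed form, and derive a sharp inequality for the rate that survives destructive interference. It gives $\BR(\mu^+\mu^-)\gtrsim1.5\times10^{-6}$ for any continuum amplitude that is quadratic across the peaks, whatever its size and phase. Adding the known continuum and estimates for the broad resonances, we find $\BR(e^+e^-)=(4.0\pm0.2)\times10^{-5}$ and $\BR(\mu^+\mu^-)=(3.0\pm0.5)\times10^{-6}$, about $1.7$ and $19$ times the previous values. Thousands of decays in the muon channel should already have been produced at Belle.
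\end{abstract}

\section{Introduction}

Semileptonic $\tau$ decays with a lepton pair in the final state probe hadrons with two off-shell currents, one weak and one electromagnetic. They are backgrounds in searches for lepton flavor violation. They also involve the same hadronic tensors as the radiative corrections needed to use $\tau$ data in the evaluation of the muon $g-2$ \cite{CEN,CCHH}.

The single-meson modes were last updated in Ref.~\cite{Guevara}. For the di-pion mode, the only calculation known to us is that of Guti\'errez Santiago, L\'opez Castro and Roig \cite{GLR}. They combined the inner bremsstrahlung (IB) with the structure-dependent terms of Resonance Chiral Theory that match onto $O(p^4)$, and obtained
\begin{equation}\label{old}
\BR(e^+e^-)=(2.27\pm0.03)\times10^{-5},\qquad
\BR(\mu^+\mu^-)=(1.55\pm0.25)\times10^{-7}.
\end{equation}
Here and below $\BR(\ell^+\ell^-)$ stands for $\BR(\tau^-\to\nu_\tau\pi^-\pi^0\ell^+\ell^-)$. They concluded that the electron mode is almost free of hadronic effects, that the axial current is negligible, and that the muon mode needs the full Belle-II data set.

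For a real photon, Flores-Tlalpa, L\'opez Castro and Toledo S\'anchez \cite{FLT} found that $\omega$ exchange dominates the rate at large photon energies. This contribution is of higher chiral order, but the $\omega$ is narrow and can be on its mass shell. It has since been studied in Refs.~\cite{MR,EFRT}, and it is subtracted in measurements of the di-pion spectrum. The predictions (\ref{old}) involve no such subtraction, yet the amplitude behind them has no $\omega$ pole.

In this article we extend the mechanism of Ref.~\cite{FLT} to a virtual photon. It matters more here, because a massive pair suppresses the IB much more than it suppresses the $\omega$ decay. A virtual photon also allows a second $\omega$ pole, in the pair mass, which is produced by the axial current. For muons this second pole alone is twice the value in Eq.~(\ref{old}). All our numbers follow from closed formulae and published inputs, with no new phase-space integration.

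Section~\ref{sub} recalls the two decays that fix the dominant residue. The pole amplitudes and their distributions are obtained in section~\ref{poles}. Section~\ref{int} treats their interference with the rest of the amplitude, and section~\ref{BRs} gives the branching ratios and the pair spectrum. We conclude in section~\ref{concl}.

\section{The $\tau^-\to\nu_\tau\pi^-\omega$ and $\omega\to\pi^0\ell^+\ell^-$ decays}\label{sub}

We consider $\tau^-(P)\to\nu_\tau(q)\pi^-(p_-)\pi^0(p_0)\ell^+\ell^-$, call $k$ the momentum of the pair, and define
\begin{equation}
W=P-q,\quad p_\omega=p_0+k,\quad t'=W^2,\quad t=(p_-+p_0)^2,\quad s=p_\omega^2,\quad \beta^2=1-\frac{4m_\ell^2}{k^2}.
\end{equation}
The pion masses are $m_-$ and $m_0$, and $\lambda$ is the K\"all\'en function. We assume isospin symmetry for the hadronic vertices.

The $\omega\pi$ transition form factor is defined by
\begin{equation}\label{ff}
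\langle\omega(p,e)\,\pi^0(p')|j^{\rm em}_\nu|0\rangle=f_{\omega\pi}\big((p+p')^2\big)\,\varepsilon_{\nu\alpha\beta\gamma}\,e^{*\alpha}p^\beta p'^\gamma ,
\end{equation}
with $f_{\omega\pi}(0)$ real. By the conserved vector current (CVC) relation, the matrix element of $\bar d\gamma_\nu u$ for $\omega\pi^-$ is $\sqrt2$ times this expression. One function therefore describes both the production and the decay of the $\omega$. For an $\omega$ of squared mass $s$ the rates are \cite{EFRT,Landsberg,SKN}
\begin{align}
\frac{d\Gamma(\tau^-\to\nu_\tau\pi^-\omega)}{dt'}&=\frac{G_F^2|V_{ud}|^2}{768\pi^3M_\tau^3}\,\frac{(M_\tau^2-t')^2(M_\tau^2+2t')}{t'^2}\,\lambda^{3/2}(t',s,m_-^2)\,|f_{\omega\pi}(t')|^2,\label{prod}\\
\frac{d\Gamma(\omega\to\pi^0\ell^+\ell^-)}{dk^2}&=\frac{\alpha^2}{144\pi}\,\frac{\beta(3-\beta^2)}{k^2\,s^{3/2}}\,\lambda^{3/2}(s,m_0^2,k^2)\,|f_{\omega\pi}(k^2)|^2.\label{dec}
\end{align}

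At $s=m_\omega^2$ the integrals of both are known:
\begin{align}
\BR(\tau^-\to\nu_\tau\pi^-\omega)&=(1.95\pm0.06)\times10^{-2},\nonumber\\
\BR(\omega\to\pi^0e^+e^-)&=(7.85\pm0.25)\times10^{-4},\label{inputs}\\
\BR(\omega\to\pi^0\mu^+\mu^-)&=(1.018\pm0.051)\times10^{-4}.\nonumber
\end{align}
The first value is the world average \cite{PDG}. The second is the range $(7.6\text{--}8.1)\times10^{-4}$ of the dispersive analysis \cite{SKN}, which agrees with the measured $(7.7\pm0.6)\times10^{-4}$. The third was obtained by NA60 from its measured form factor and $\BR(\omega\to\pi^0\gamma)$ \cite{NA60}; the dispersive range is $(0.94\text{--}1.00)\times10^{-4}$. The average of the direct measurements, $(1.34\pm0.18)\times10^{-4}$ \cite{PDG}, is somewhat larger and would only increase the effect we find.

\section{The $\tau^-\to\nu_\tau\pi^-\pi^0\ell^+\ell^-$ amplitude: $\omega$-pole contributions}\label{poles}

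In the conventions of Ref.~\cite{GLR}, the amplitude at order $e^2$ is
\begin{equation}\label{amp}
\mathcal M=\frac{e^2}{k^2}\,G_FV_{ud}^*\;l^\mu\left[E_\mu+(V_{\mu\nu}-A_{\mu\nu})L^\nu\right],
\end{equation}
where $L^\nu=\bar u(q)\gamma^\nu(1-\gamma_5)u(P)$ and $l^\mu$ is the current of the pair. The term $E_\mu$ describes emission off the $\tau$. The tensors $V_{\mu\nu}$ and $A_{\mu\nu}$ describe the $W^*\to\pi^-\pi^0\gamma^*$ vertex. The only resonance propagators in Ref.~\cite{GLR} are those of the $\rho$ and the $a_1$, so the pole terms below are not already counted there.

\subsection{Vector contribution}\label{vec}

The $\pi^-\omega$ state has positive $G$ parity and is produced by the vector current. Hence $V_{\mu\nu}$ has a pole in $s$. By unitarity its residue is the product of two vertices (\ref{ff}), summed over the $\omega$ polarizations:
\begin{equation}\label{Vomega}
V^\omega_{\mu\nu}=\Omega\;\varepsilon_{\alpha\mu\rho\sigma}k^\rho p_0^\sigma\;\varepsilon^{\alpha}{}_{\nu\beta\gamma}\,p_\omega^\beta p_-^\gamma,\qquad
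\Omega=\frac{f_{\omega\pi}(t')\,f_{\omega\pi}(k^2)}{m_\omega^2-s-i\gamma_\omega},
\end{equation}
with $\gamma_\omega=m_\omega\Gamma_\omega$. This tensor vanishes when contracted with $k^\mu$ or with $W^\nu=p_\omega^\nu+p_-^\nu$, so it respects both gauge invariance and CVC. Any other off-shell continuation differs from it by terms regular at the pole. At $k^2=0$ it has the structure used in Refs.~\cite{FLT,EFRT}.

In the seven-tensor basis of Ref.~\cite{GLR}, Eq.~(\ref{Vomega}) adds to the vector form factors the terms
\begin{gather}
v_1^\omega=(s-k^2)\,\Omega,\qquad v_2^\omega=-\tfrac12(t'-s-m_-^2)\,\Omega,\qquad v_3^\omega=-\Omega,\qquad v_4^\omega=\Omega,\nonumber\\
v_5^\omega=-\tfrac12(t-m_-^2-m_0^2)\,\Omega,\qquad v_6^\omega=\Omega,\qquad v_7^\omega=0.\label{vi}
\end{gather}
This decomposition and the overall sign are derived in the Appendix.

The square of this term can be integrated analytically. Both vertices are orthogonal to $p_\omega$. In the $\pi^0\ell^+\ell^-$ rest frame the amplitude is therefore a product $\mathbf X\cdot\mathbf Y$, with
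\begin{equation}
\mathbf X\propto\mathbf n\times\mathbf L,\qquad \mathbf Y\propto\hat{\mathbf k}\times\mathbf l ,
\end{equation}
where $\mathbf n$ is the $\pi^-$ direction. We take $\hat{\mathbf k}$ as the $z$ axis and $\mathbf n=(\sin\theta,0,\cos\theta)$.

Only the components of $\mathbf L$ transverse to $\mathbf n$ enter, and they are the same in the $W$ rest frame. There the average over spins and over the neutrino direction gives $L^iL^{j*}\propto\delta^{ij}$, so that $X^iX^{j*}\propto\delta^{ij}-n^in^j$. The squared amplitude is then proportional to
\begin{equation}
|\mathbf Y|^2-|\mathbf n\cdot\mathbf Y|^2\propto|l_x|^2+|l_y|^2\cos^2\theta .
\end{equation}
The components $l_{x,y}$ can be evaluated in the pair rest frame. If the lepton moves there along $\hat{\mathbf u}=(\sin\theta_\ell\cos\phi,\sin\theta_\ell\sin\phi,\cos\theta_\ell)$, the spin sum gives
\begin{equation}\label{lep}
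\sum l^il^{j*}=2k^2\left(\delta^{ij}-\beta^2\hat u^i\hat u^j\right).
\end{equation}
The normalized angular distribution follows:
\begin{equation}\label{ang}
\mathcal W=\frac{9}{32\pi(3-\beta^2)}\left[1+\cos^2\theta-\beta^2\sin^2\theta_\ell\left(\cos^2\phi+\cos^2\theta\sin^2\phi\right)\right].
\end{equation}

After integration over the decay angles, $Y^iY^{j*}\propto\delta^{ij}$, and the rate factorizes into production and decay. Thus
\begin{equation}\label{full}
\frac{d\Gamma_\omega}{ds\,dt'\,dk^2\,d\cos\theta\,d\cos\theta_\ell\,d\phi}
=\frac{\sqrt s/\pi}{(m_\omega^2-s)^2+\gamma_\omega^2}\;
\frac{d\Gamma(\tau^-\to\nu_\tau\pi^-\omega)}{dt'}\;
\frac{d\Gamma(\omega\to\pi^0\ell^+\ell^-)}{dk^2}\;\mathcal W ,
\end{equation}
where the rates (\ref{prod}) and (\ref{dec}) are taken at the running $s$. No narrow-width approximation has been made so far. The di-pion mass is linear in $\cos\theta$,
\begin{equation}
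t=m_-^2+m_0^2+\frac{(t'-s-m_-^2)(s+m_0^2-k^2)+\lambda^{1/2}(t',s,m_-^2)\,\lambda^{1/2}(s,m_0^2,k^2)\cos\theta}{2s},
\end{equation}
so Eq.~(\ref{full}) also gives its distribution.

Integrating over the peak we get, up to relative corrections of order $\Gamma_\omega/m_\omega$,
\begin{equation}\label{B1}
B_1=\BR(\tau^-\to\nu_\tau\pi^-\omega)\,\BR(\omega\to\pi^0\ell^+\ell^-)=
\begin{cases}(1.53\pm0.07)\times10^{-5},&\ell=e,\\ (1.99\pm0.12)\times10^{-6},&\ell=\mu.\end{cases}
\end{equation}
We refer to this contribution as the Dalitz pole.

\subsection{Axial-vector contribution}\label{ax}

The $\pi^-\pi^0\omega$ state has negative $G$ parity, so the pole at $k^2=m_\omega^2$ belongs to $A_{\mu\nu}$. Its strength does not depend on the dynamics of $\tau^-\to\nu_\tau\pi^-\pi^0\omega$, because the integral over the lepton direction reproduces the sum over $\omega$ polarizations.

We use $\BR(\tau^-\to\nu_\tau h^-\pi^0\omega)=(4.1\pm0.4)\times10^{-3}$, neglecting its Cabibbo-suppressed kaon part, and $\BR(\omega\to e^+e^-)=(7.4\pm0.2)\times10^{-5}$ \cite{PDG}. The muon mass changes the latter by only $0.2\%$. For both flavors,
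\begin{equation}\label{B2}
B_2=\BR(\tau^-\to\nu_\tau\pi^-\pi^0\omega)\,\BR(\omega\to\ell^+\ell^-)=(3.0\pm0.3)\times10^{-7}.
\end{equation}
For muons this is 180 times the axial term of Ref.~\cite{GLR}, which came from the chiral anomaly alone.

The tensors $V_{\mu\nu}$ and $A_{\mu\nu}$ do not interfere once the neutrino and lepton directions are integrated. To see this, go to the $W$ rest frame, where $\mathbf p_-$, $\mathbf p_0$ and $\mathbf k$ lie in a plane. Parity requires the non-zero components of $V_{\mu\nu}$ to have an even number of indices normal to the plane, and those of $A_{\mu\nu}$ an odd number. The averaged weak tensor is rotationally invariant, and the averaged pair tensor is proportional to $-g^{\mu\mu'}+k^\mu k^{\mu'}/k^2$. Neither connects a normal index to any other, so the cross term vanishes. The argument also applies to amplitudes taken at different invariant masses, as long as the plane is the same.

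Two consequences will be useful. First, the two $\omega$ poles do not interfere with each other. Second, each of them is orthogonal to the $\rho^0$ pole in the same variable. Indeed, $G$ parity assigns $\pi^-\rho^0$ to the axial current and $\pi^-\pi^0\rho^0$ to the vector current, which is the opposite of the $\omega$ assignment in each case.

\section{Interference with the continuum}\label{int}

We call continuum everything in the amplitude other than the pole under consideration. Suppose first that Eq.~(\ref{Vomega}) is simply added to the amplitude of Ref.~\cite{GLR}, whose muon branching ratio is at most $1.8\times10^{-7}$. The triangle inequality then gives
\begin{equation}
\BR(\mu^+\mu^-)\geq\left(\sqrt{1.99}-\sqrt{0.18}\right)^2\times10^{-6}=0.97\times10^{-6}.
\end{equation}
This already excludes the value in Eq.~(\ref{old}), but it relies on a model for the size of the continuum. We now remove that reliance.

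\subsection{A lower bound on the rate}\label{bound}

Let $x$ be the resonant variable, $s$ or $k^2$, and consider the window $|x-m_\omega^2|<\Delta$. At each $x$ we map the other phase-space variables onto a fixed domain, keeping the orientation of the hadronic plane, and absorb the square root of the phase-space density in the amplitude. The amplitude is then a vector $a(x)$ in a fixed Hilbert space of functions of those variables and of the spins, with $d\BR/dx=\|a(x)\|^2$. We write
\begin{equation}
a(x)=\frac{r}{m_\omega^2-x-i\gamma_\omega}+b(x),\qquad B=\frac{\pi\|r\|^2}{\gamma_\omega},
\end{equation}
where the residue $r$ does not depend on $x$. The pole strength $B$ is $B_1$ or $B_2$, to the accuracy stated above.

Only the component of $b$ along $r$ can reduce the rate. Define
\begin{equation}
y=\frac{x-m_\omega^2}{\Delta},\qquad \xi=\frac{\gamma_\omega}{\Delta},\qquad g(y)=\frac1{y+i\xi},\qquad u(y)=\Delta\,\frac{\langle r,b(x)\rangle}{\|r\|^2}.
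\end{equation}
The Cauchy--Schwarz inequality $\|a\|^2\geq|\langle r,a\rangle|^2/\|r\|^2$ gives, for the branching ratio in the window,
\begin{equation}\label{CS}
\BR_{\rm win}\geq\frac{\xi B}{\pi}\int_{-1}^1dy\,|g(y)-u(y)|^2 .
\end{equation}

Let $\Pi_N$ be the orthogonal projector of $L^2[-1,1]$ onto polynomials of degree at most $N$, and let $\|\cdot\|_2$ be the norm of that space. Then
\begin{equation}
\|g-u\|_2\geq\|(1-\Pi_N)(g-u)\|_2\geq\|(1-\Pi_N)g\|_2-\|(1-\Pi_N)u\|_2 .
\end{equation}
Inserting this in Eq.~(\ref{CS}), we obtain the exact inequality
\begin{equation}\label{ineq}
\sqrt{\BR_{\rm win}}\;\geq\;\sqrt{\kappa_NB}-\delta_N ,
\end{equation}
where
\begin{equation}
\kappa_N=\frac\xi\pi\,\|(1-\Pi_N)g\|_2^2,\qquad \delta_N^2=\frac{\xi B}{\pi}\,\|(1-\Pi_N)u\|_2^2 .
\end{equation}
Here $\delta_N^2$ is the branching ratio carried by the part of the continuum that is aligned with the residue and is not polynomial across the window. The polynomial part has dropped out, however large it is. The bound is sharp, since equality holds for $b$ parallel to $r$ and $u=\Pi_Ng$.

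To evaluate $\kappa_N$ we expand $g$ in Legendre polynomials. With $\chi=\arctan(1/\xi)$ we have $\|g\|_2^2=2\chi/\xi$, and so
\begin{equation}\label{kappa}
\kappa_N=\frac{2\chi}{\pi}-\frac\xi\pi\sum_{n=0}^N\left(n+\tfrac12\right)|J_n|^2,\qquad J_n=\int_{-1}^1\frac{P_n(y)\,dy}{y+i\xi}.
\end{equation}
Using $y\,g(y)=1-i\xi g(y)$, the first three integrals are
\begin{equation}
J_0=-2i\chi,\qquad J_1=2(1-\xi\chi),\qquad J_2=i\left[\chi-3\xi(1-\xi\chi)\right].
\end{equation}

We take $m_\omega=782.66$ MeV, $\Gamma_\omega=8.68$ MeV and $\Delta=15\gamma_\omega$, so that $714.6<\sqrt x<845.3$ MeV. The two windows are then disjoint, because $\sqrt{k^2}>714.6$ MeV forces $\sqrt s>849$ MeV. With $\chi=1.5042$ and $|J_{0,1,2}|=3.008,\ 1.799,\ 1.324$, we find
\begin{equation}
\frac{2\chi}{\pi}=0.958,\qquad\kappa_0=0.862,\qquad\kappa_1=0.759,\qquad\kappa_2=0.665 .
\end{equation}
Adding the two windows, for any continuum whose projections $u$ are at most quadratic,
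\begin{equation}\label{lower}
\BR(\ell^+\ell^-)\geq\kappa_2\,(B_1+B_2)=
\begin{cases}(1.04\pm0.05)\times10^{-5},&\ell=e,\\ (1.52\pm0.08)\times10^{-6},&\ell=\mu.\end{cases}
\end{equation}

The neglect of $\delta_2$ in Eq.~(\ref{lower}) is an assumption, and Eq.~(\ref{ineq}) shows how to relax it. It concerns one scalar function per window, averaged over all other variables, in an interval of only $\pm65$ MeV. Moreover, by section~\ref{ax}, the nearby $\rho^0$ pole does not contribute to that function.

For muons the bound is ten times the prediction (\ref{old}). For electrons it counts only the two windows, which exclude the soft pairs that dominate the IB. It is still ten times the squared structure-dependent term of Ref.~\cite{GLR}, which is below $10^{-6}$.

\subsection{An observable free of the Dalitz pole}\label{long}

Testing the continuum requires removing the $\omega$, and a mass veto is not enough for muons. The Breit--Wigner tails outside the window above contain $4.2\%$ of $B_1$, or $8\times10^{-8}$, which is half of the value in Eq.~(\ref{old}).

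The Dalitz pole can instead be removed exactly by using the lepton angle, with the usual decomposition of dilepton distributions into photon polarizations \cite{BTT}. In the pair rest frame, the $z$ axis defined above is the $\pi^0$ line of flight. The corresponding longitudinal polarization vector is a linear combination of $k$ and $p_0$, so it is annihilated by the first factor in Eq.~(\ref{Vomega}). The longitudinal rate $\BR_L$ therefore contains neither the square of $V^\omega_{\mu\nu}$ nor its interference with any other term, at any $s$.

By Eq.~(\ref{lep}), after integration over $\phi$, transverse and longitudinal photons give the normalized distributions
\begin{equation}
p_T=\frac{3\,(2-\beta^2\sin^2\theta_\ell)}{4(3-\beta^2)},\qquad p_L=\frac{3\,(1-\beta^2\cos^2\theta_\ell)}{2(3-\beta^2)} .
\end{equation}
Their moments are $\langle P_2\rangle_T=\beta^2/[5(3-\beta^2)]$ and $\langle P_2\rangle_L=-2\langle P_2\rangle_T$. It follows that
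\begin{equation}\label{moment}
\frac{d\BR_L}{dk^2}=\int_{-1}^1d\cos\theta_\ell\left[\frac13-\frac{5(3-\beta^2)}{3\beta^2}\,P_2(\cos\theta_\ell)\right]\frac{d\BR}{dk^2\,d\cos\theta_\ell}.
\end{equation}
This moment uses only visible momenta. For pair masses below the $\omega\to\ell^+\ell^-$ line it measures the continuum, although the $\omega$ events still add to its statistical error.

\section{Branching ratios and lepton-pair spectrum}\label{BRs}

Table~\ref{tab} collects the contributions to the total rates. We take the result of Ref.~\cite{GLR} unchanged. The two $\omega$ poles are given by Eqs.~(\ref{B1}) and (\ref{B2}). The next three entries are estimates, which we now explain.

The first concerns $\rho^0\to\ell^+\ell^-$. Apart from $\omega\pi$, the four-pion decays of the $\tau$ are dominated by $a_1\pi$ \cite{CLEO}. If interferences are neglected, isospin then populates $\rho^0\pi^-\pi^0$, $\rho^-\pi^0\pi^0$, $\rho^+\pi^-\pi^-$ and $\rho^-\pi^+\pi^-$ equally. The second of these gives the $\pi^-3\pi^0$ mode, whose branching ratio is about $1.0\%$. With $\BR(\rho^0\to\ell^+\ell^-)\simeq4.7\times10^{-5}$ \cite{PDG} we get $4.7\times10^{-7}$. The amplitude of Ref.~\cite{GLR} has no $a_1\rho\pi$ vertex, and its whole vector term for muons is below $10^{-7}$, so any double counting is small.

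The second is $\tau^-\to\nu_\tau(\rho\pi)^-$ followed by $\rho\to\pi\ell^+\ell^-$. The three-pion modes amount to $18\%$, and $\BR(\rho\to\pi\gamma)\simeq4.6\times10^{-4}$ \cite{PDG}. For the conversion of the photon we use the same ratios as for the $\omega$, namely $9.5\times10^{-3}$ for electrons and $1.2\times10^{-3}$ for muons. This gives $8\times10^{-7}$ and $1.0\times10^{-7}$. Such cascade estimates were used for $\tau\to\nu_\tau\pi\gamma$ in Ref.~\cite{DF}. Since the $\rho$ is broad, we assign a $100\%$ error to both $\rho$ entries.

The third covers the interference of the Dalitz pole with the continuum and its off-peak tail, which we have not integrated. Ref.~\cite{EFRT} computed both for a real photon. There the full pole term gives $(0.16\pm0.02)\%$, equal to its narrow-width value. Its interference with the structure-independent amplitude is $5\%$ of its square in the integral weighted with the $g-2$ kernel, and is largest near the di-pion threshold. Electron pairs come mostly from nearly real photons, so similar proportions apply to them. We assume the same order of magnitude for muons, and assign $10\%$ of $B_1$ to both channels.

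The remaining narrow states are negligible. The largest effects are $\pi^0\to e^+e^-$ in $\tau^-\to\nu_\tau\pi^-2\pi^0$ and $\eta\to\mu^+\mu^-$ in $\tau^-\to\nu_\tau\pi^-\pi^0\eta$, each about $10^{-8}$.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|}
\hline
Contribution & $\ell^+\ell^-=e^+e^-$ & $\ell^+\ell^-=\mu^+\mu^-$\\
\hline\hline
IB and $O(p^4)$ terms \cite{GLR} & $22.7\pm0.3$ & $0.155\pm0.025$\\
$\omega\to\pi^0\ell^+\ell^-$ & $15.3\pm0.7$ & $1.99\pm0.12$\\
$\omega\to\ell^+\ell^-$ & $0.30\pm0.03$ & $0.30\pm0.03$\\
\hline
$\rho^0\to\ell^+\ell^-$ (estimate) & $0.47\pm0.47$ & $0.47\pm0.47$\\
$\rho\to\pi\ell^+\ell^-$ (estimate) & $0.8\pm0.8$ & $0.10\pm0.10$\\
Interference and finite width (estimate) & $0\pm1.5$ & $0\pm0.20$\\
\hline\hline
Total & $39.6\pm1.9$ & $3.0\pm0.5$\\
\hline
\end{tabular}
\caption{Contributions to $\BR(\tau^-\to\nu_\tau\pi^-\pi^0\ell^+\ell^-)$ in units of $10^{-6}$. Errors are added in quadrature.}
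\label{tab}
\end{table}

Our predictions are
\begin{align}
\BR(\tau^-\to\nu_\tau\pi^-\pi^0e^+e^-)&=(4.0\pm0.2)\times10^{-5},\label{finale}\\
\BR(\tau^-\to\nu_\tau\pi^-\pi^0\mu^+\mu^-)&=(3.0\pm0.5)\times10^{-6}.\label{finalmu}
\end{align}
The $\omega$ poles, which do not rely on the estimates above, account for more than $80\%$ of the shift from Eq.~(\ref{old}) in both channels. Using the direct measurements of $\omega\to\pi^0\mu^+\mu^-$ would raise Eq.~(\ref{finalmu}) by $0.6\times10^{-6}$.

The $\omega$ part of the pair spectrum follows from Eq.~(\ref{full}), integrated over the peak in $s$, and from section~\ref{ax}. Normalizing to $\Gamma(\omega\to\pi^0\gamma)=\alpha(m_\omega^2-m_0^2)^3|f_{\omega\pi}(0)|^2/(24m_\omega^3)$, we find
\begin{equation}\label{spec}
\frac{d\BR_\omega}{dk^2}=B_\gamma\,\frac{\alpha\,\beta(3-\beta^2)}{6\pi k^2}\,\frac{\lambda^{3/2}(m_\omega^2,m_0^2,k^2)}{(m_\omega^2-m_0^2)^3}\left|\frac{f_{\omega\pi}(k^2)}{f_{\omega\pi}(0)}\right|^2+\frac{B_2\,\gamma_\omega/\pi}{(k^2-m_\omega^2)^2+\gamma_\omega^2},
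\end{equation}
where $B_\gamma=\BR(\tau^-\to\nu_\tau\pi^-\omega)\,\BR(\omega\to\pi^0\gamma)=1.6\times10^{-3}$. The first term ends at $\sqrt{k^2}=m_\omega-m_0=648$ MeV. Its normalized form factor has been measured by NA60 as $(1-k^2/\Lambda^2)^{-1}$, with $\Lambda^{-2}=(2.223\pm0.045)$ GeV$^{-2}$ \cite{NA60}.

The second term is a narrow line whose height in $\sqrt{k^2}$ is $2B_2/(\pi\Gamma_\omega)=2.2\times10^{-5}$ GeV$^{-1}$. This is about ten times the height of the $\rho^0$ peak estimated above. By section~\ref{ax}, the two peaks add with no $\rho$--$\omega$ interference in the isospin limit.

\section{Conclusions}\label{concl}

We have included the $\omega$ poles in the $\tau^-\to\nu_\tau\pi^-\pi^0\ell^+\ell^-$ decays. They contribute $(1.56\pm0.07)\times10^{-5}$ for electrons and $(2.29\pm0.12)\times10^{-6}$ for muons. A continuum of arbitrary size and phase that is quadratic across the peaks cannot cancel more than about a third of these amounts. The totals, Eqs.~(\ref{finale}) and (\ref{finalmu}), depend in addition on the result of Ref.~\cite{GLR} and on estimates of the $\rho$ terms and of the interference. Those estimates dominate our errors.

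The picture of both decays changes. Structure-dependent effects make up about $40\%$ of the electron rate, rather than a few percent. The muon mode is dominated by the $\omega$, and the axial current alone exceeds the total previously predicted. Estimates of this background in searches for lepton flavor violation should be revised accordingly. The form factors (\ref{vi}) can be added directly to the existing matrix element for this purpose.

With about $9\times10^8$ $\tau$ pairs, Belle has produced some $5\times10^3$ decays in the muon channel. The $4.6\times10^{10}$ pairs planned at Belle-II \cite{BelleII} would contain about $1.8\times10^5$ decays $\omega\to\pi^0\mu^+\mu^-$ from this source. These numbers precede detection efficiencies, and misidentified pions from four-pion $\tau$ decays will have to be controlled. Such a sample could test the steep rise of the $\omega\pi$ form factor seen by NA60, which dispersion theory does not reproduce \cite{SKN,NA60}, while the moment (\ref{moment}) gives access to the continuum.

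\appendix
\section{Tensor decomposition and sign of the Dalitz pole}

Define $F(a,b)=(l\cdot a)(k\cdot b)-(l\cdot b)(k\cdot a)$. Contracted with $l^\mu L^\nu$, the tensors that multiply $v_1,\dots,v_7$ in Ref.~\cite{GLR} are
\begin{gather}
T_1=F(L,p_-),\quad T_2=F(L,p_0),\quad T_3=F(p_-,p_0)\,p_-\!\cdot L,\quad T_4=F(p_-,p_0)\,W\!\cdot L,\nonumber\\
T_5=F(L,k),\quad T_6=F(p_-,k)\,p_0\!\cdot L,\quad T_7=F(k,p_0)\,p_-\!\cdot L .
\end{gather}
The product of Levi-Civita tensors in Eq.~(\ref{Vomega}) gives $l^\mu V^\omega_{\mu\nu}L^\nu=-\Omega\,G$. Here $G$ is the determinant of scalar products with rows $(l,k,p_0)$ and columns $(L,p_\omega,p_-)$. Expanding along its last row,
\begin{align}
G&=(p_0\cdot L)\,F(p_\omega,p_-)-(p_0\cdot p_\omega)\,F(L,p_-)+(p_0\cdot p_-)\,F(L,p_\omega)\nonumber\\
&=-(p_0\cdot L)\,F(p_-,p_0)-T_6-(p_0\cdot p_\omega)\,T_1+(p_0\cdot p_-)\,(T_2+T_5).
\end{align}
In the first term we substitute $p_0=W-p_--k$. The determinant with rows $(l,k,k)$ and columns $(L,p_-,p_0)$ vanishes, which gives
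\begin{equation}
(k\cdot L)\,F(p_-,p_0)=(k\cdot p_-)\,T_2-(k\cdot p_0)\,T_1 .
\end{equation}
Using also $p_0\cdot p_\omega+p_0\cdot k=s-k^2$, we obtain
\begin{equation}
G=-(s-k^2)\,T_1+(p_-\cdot p_\omega)\,T_2+T_3-T_4+(p_0\cdot p_-)\,T_5-T_6 ,
\end{equation}
which is Eq.~(\ref{vi}).

None of our numerical results depends on the sign of $V^\omega_{\mu\nu}$, but a calculation of the interference will. To fix it, couple the pions to an external isovector field $v^a_\mu$ through
\begin{equation}
\mathcal L=\tfrac12\left(\partial_\mu\pi^a+\epsilon^{abc}v^b_\mu\pi^c\right)^2+\omega_\alpha J^\alpha,\qquad
J^\alpha=f_{\omega\pi}(0)\,\varepsilon^{\alpha\beta\gamma\delta}\,\partial_\beta\pi^a\,\partial_\gamma v^a_\delta .
\end{equation}
The first term contains the contact vertex $-\pi^3\pi^i\,v^3\cdot v^i$, with $i=1,2$. This corresponds to the term $-g_{\mu\nu}$ in the low-energy limit of $V_{\mu\nu}$ in Ref.~\cite{GLR}, and sets the normalization.

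The exchange of the $\omega$ gives $-J_{(3)}\cdot J_{(i)}/(m_\omega^2-s)$, where the subscript labels the isospin term of $J$. The four derivatives supply the momenta $ip_0$, $ik$, $ip_-$ and $-iW$, whose phases multiply to $-1$. The two Levi-Civita tensors give $-G$. The result is $-f_{\omega\pi}^2(0)\,G/(m_\omega^2-s)$, in agreement with Eq.~(\ref{Vomega}).

\end{document}
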